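\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Generic stability and worst-case distortion\\of max filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max filter banks map the orbit space of a compact group $G\leq\operatorname{O}(d)$ into Euclidean space.
We prove that for every such group, $2c$ generic templates give a bilipschitz bank, where $c\leq d$ is the dimension of the orbit space.
This count cannot be lowered in general, and an injective bank need not be bilipschitz.
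When $G$ has finite order $m$, we show that $n\geq4d$ Gaussian templates give distortion $m^{1+O(d/n)}\sqrt{\log m}$ up to a constant factor, and we exhibit cyclic groups that attain a bound of this form.
\end{abstract}

\section{Introduction}

Data often come with a symmetry: a signal may be known only up to a circular shift, or an image only up to a rotation.
When the symmetry is a compact group $G\leq\operatorname{O}(d)$, each data point is an orbit $[x]:=G\cdot x$, and the natural way to compare two data points is
\[
d([x],[y]):=\min_{g\in G}\|x-gy\|.
\]
(A group with closed orbits has the same orbits as its closure by Proposition~10 in~\cite{MQ}, so our results cover such groups as well.)
Before passing these data to an algorithm that expects vectors, one would like to map $\mathbb{R}^d/G$ into Euclidean space without changing distances too much.

\begin{definition}
The \textbf{optimal lower and upper Lipschitz bounds} $\alpha$ and $\beta$ of $\Phi\colon\mathbb{R}^d/G\to\mathbb{R}^n$ are the infimum and supremum of
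\[
\frac{\|\Phi([x])-\Phi([y])\|}{d([x],[y])}
\]
over all $[x]\neq[y]$.
We call $\Phi$ \textbf{bilipschitz} if $0<\alpha\leq\beta<\infty$.
Its \textbf{distortion} is $\kappa(\Phi):=\beta/\alpha$ in that case, and $\infty$ otherwise.
\end{definition}

Cahill, Iverson, Mixon and Packer~\cite{CIMP} proposed the following construction, which makes sense for every $G$.

\begin{definition}
Write $\llangle[z],[x]\rrangle:=\max_{g\in G}\langle z,gx\rangle$.
The \textbf{max filter bank} with \textbf{templates} $z_1,\ldots,z_n\in\mathbb{R}^d$ is the map
\[
\Phi\colon\mathbb{R}^d/G\to\mathbb{R}^n,
\qquad
\Phi([x]):=\{\llangle[z_i],[x]\rrangle\}_{i=1}^n.
\]
\end{definition}

A property holds for \textbf{generic} templates if it holds off the zero set of some nonzero polynomial on $(\mathbb{R}^d)^n$.
By \textbf{Gaussian} templates, we mean independent standard Gaussian vectors.

Mixon and Qaddura~\cite{MQ} proved that $2d$ generic templates give an injective bank for every compact group, and they bounded the distortion of Gaussian banks for finite groups.
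We upgrade the first result from injective to bilipschitz, and we find the worst-case order of growth in the second.

\subsection{Outline and relevance of results}

\begin{itemize}
\item
Section~\ref{sec.anti} contains the two estimates behind our lower Lipschitz bounds.
The first says that a Gaussian template is unlikely to confuse a given pair of orbits, and the second treats all pairs at once.
Neither one depends on the stabilizers of the orbits.

\item
In Section~\ref{sec.generic}, we show that for every compact $G$, a bank with $n\geq2c-c_0$ generic templates is bilipschitz (Theorem~\ref{thm.generic}).
Here, $c$ is the dimension of the orbit space and $c_0$ is the dimension of the fixed subspace.
This strengthens Theorem~5(c) in~\cite{MQ} and answers Problem~32(a) in~\cite{Qaddura}, which asks whether any number of generic templates suffices.
For finite groups, Balan and Tsoukanis~\cite{BT} showed that injective banks are bilipschitz, and they reached target dimension $2d-c_0$ by composing with a generic linear map.
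For infinite groups, the closest result is due to Qaddura~\cite{Qaddura}, who obtained local bounds near orbits of maximal dimension, and global bounds when all nonzero orbits have the same dimension.
His template count grows with an index of stabilizers.
We also show that our count is optimal in general, even for injectivity (Theorem~\ref{thm.threshold}).

\item
In Section~\ref{sec.counter}, we give an injective bank of five templates in $\mathbb{R}^5$ that is not bilipschitz (Theorem~\ref{thm.counter}).
This answers Problem~19 in~\cite{CIMP} in the negative; the problem is repeated as Problem~32(b) in~\cite{Qaddura} and listed as open in~\cite{BDMQV}.

\item
In Section~\ref{sec.distortion}, $G$ has finite order $m$.
Theorem~32 in~\cite{MQ} bounds the distortion of $n\geq\lambda_0\chi d$ Gaussian templates by
\[
\Big(C\chi^{3/2}m\log^{1/2}(em)\Big)^{1+O(\sqrt{\chi d/n})},
\]
where $\lambda_0>1$ is fixed and $\chi\leq m$ is the Voronoi characteristic of $G$.
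In terms of $m$ alone, this is $m^{5/2+o(1)}$ with more than $md$ templates.
We remove $\chi$ from both the hypothesis and the conclusion.
Theorem~\ref{thm.upper} applies to every $n\geq2d$, and for $n\geq4d$, it gives
\[
\kappa(\Phi)\leq C\,m^{1+16d/n}\log^{1/2}(em)
\]
with high probability.
Theorem~\ref{thm.lower} shows that the logarithm is necessary and that $16$ cannot be replaced by anything below $1/6$.
Finally, centering the max filters removes the logarithm (Theorem~\ref{thm.center}).
\end{itemize}

Our bounds are sharp in the worst case, and particular groups can behave better.
For example, Theorem~31 in~\cite{MQ} needs only $\chi\cdot(d-1)+1$ generic templates, which is fewer than $2d$ when $\chi\leq2$.
Also, Tsoukanis~\cite{Tsoukanis} determined the order of the limiting Gaussian distortion for the classical reflection groups, obtaining $d^{3/2}$ for the symmetric group $S_d$.

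\section{Anticoncentration}
\label{sec.anti}

In this section, we control how often the normalized difference
\[
f_{x,y}(z):=\frac{\llangle[z],[x]\rrangle-\llangle[z],[y]\rrangle}{d([x],[y])},
\qquad [x]\neq[y],
\]
can be small.
The optimal Lipschitz bounds of a max filter bank are the infimum and supremum of $(\sum_if_{x,y}(z_i)^2)^{1/2}$ over $[x]\neq[y]$.
Bounding such an infimum by counting the terms that are not small is the small-ball method of Koltchinskii and Mendelson~\cite{KM}.

We use standard facts about semialgebraic sets from~\cite{BCR}.
Every compact $G\leq\operatorname{O}(d)$ is algebraic (Proposition~10 in~\cite{MQ}), and so $f_{x,y}(z)$ is a semialgebraic function of $(x,y,z)$ by the Tarski--Seidenberg theorem.

\subsection{One pair of orbits}

\begin{lemma}
\label{lem.one}
For every compact $G\leq\operatorname{O}(d)$, there exists $L<\infty$ such that a standard Gaussian vector $z$ satisfies
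\[
\mathbb{P}\{f_{x,y}(z)\in I\}\leq L\cdot|I|
\]
for all $[x]\neq[y]$ and all intervals $I\subseteq\mathbb{R}$.
If $G$ has finite order $m$, one may take $L=\sqrt{2/\pi}\cdot m$.
\end{lemma}

The proof of injectivity in~\cite{MQ} uses the fact that the gradients of two max filters lie in different orbits.
We make this quantitative by counting crossings along a random ellipse, as in Kane's work on Gaussian surface area~\cite{Kane}.
See~\cite{BFS} for other anticoncentration bounds on differences of Gaussian maxima.

\begin{proof}
The function $h_x:=\llangle[\cdot],[x]\rrangle$ is Lipschitz, and hence differentiable almost everywhere.
If $p\in[x]$ satisfies $h_x(z)=\langle z,p\rangle$, then $h_x-\langle\cdot,p\rangle$ is nonnegative and vanishes at $z$.
Thus $\nabla h_x(z)=p\in[x]$ whenever the gradient exists.
The same holds for $y$, so $f:=f_{x,y}$ satisfies
\begin{equation}
\label{eq.gradient}
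\|\nabla f\|\geq1\quad\text{almost everywhere.}
\end{equation}

For $z,w\in\mathbb{R}^d$, put $\varphi(\theta):=f(z\cos\theta+w\sin\theta)$ on $[0,2\pi)$.
We claim there is $\nu<\infty$, depending only on $G$, such that $|\varphi^{-1}(t)|\leq\nu$ for almost every $t$.
Indeed, the sets
\[
\{(a,b)\in\mathbb{R}^2:a^2+b^2=1,\ f_{x,y}(az+bw)=t\}
\]
are the fibers of one semialgebraic set over the parameters $(x,y,z,w,t)$.
By Hardt's triviality theorem (Theorem~9.3.2 in~\cite{BCR}), their numbers of connected components have a common bound $\nu$.
With $x,y,z,w$ fixed, only countably many of these disjoint sets can contain an arc, and the claim follows.

If $|G|=m$, we may take $\nu=4m$.
To see this, note that $\theta\mapsto h_x(z\cos\theta+w\sin\theta)$ is the support function of a (possibly degenerate) polygon with at most $m$ vertices, and likewise for $y$.
The circle therefore splits into at most $2m$ arcs on which $\varphi$ has the form $a\cos\theta+b\sin\theta$.
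On each arc, every nonzero value is taken at most twice.

Since $\varphi$ is Lipschitz, the area formula gives
\begin{equation}
\label{eq.area}
\int_0^{2\pi}\mathbf{1}_I(\varphi(\theta))\,|\varphi'(\theta)|\,d\theta
=\int_I|\varphi^{-1}(t)|\,dt
\leq\nu|I|.
\end{equation}
Now let $z$ and $w$ be independent standard Gaussian vectors.
For each $\theta$, so are $z_\theta:=z\cos\theta+w\sin\theta$ and $w_\theta:=-z\sin\theta+w\cos\theta$, and $\varphi'(\theta)=\langle\nabla f(z_\theta),w_\theta\rangle$ almost surely.
Integrating over $w_\theta$ first and applying~\eqref{eq.gradient}, we get
\[
\mathbb{E}\big[\mathbf{1}_I(\varphi(\theta))\,|\varphi'(\theta)|\big]
=\sqrt{2/\pi}\cdot\mathbb{E}\big[\mathbf{1}_I(f(z))\,\|\nabla f(z)\|\big]
\geq\sqrt{2/\pi}\cdot\mathbb{P}\{f(z)\in I\}.
\]
Taking expectations in~\eqref{eq.area} then gives the result with $L=\nu/\sqrt{8\pi}$.
\end{proof}

\subsection{All pairs of orbits}

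To pass from one pair to all pairs, we combine the double sampling argument of Vapnik and Chervonenkis~\cite{VC} with the following form of Warren's theorem~\cite{Warren}.

\begin{proposition}[Corollary~2.1 in~\cite{GJ}]
\label{prop.warren}
If $M\geq k\geq1$ and $D\geq1$, then $M$ polynomials of degree at most $D$ on $\mathbb{R}^k$ realize at most $(8eDM/k)^k$ sign patterns in $\{-,0,+\}^M$.
\end{proposition}

\begin{lemma}
\label{lem.all}
Let $W$ be a real vector space of dimension $k+1$, let $P\subseteq W\setminus\{0\}$ be closed under positive scaling, and let $\{S_p\}_{p\in P}$ be a semialgebraic family of subsets of $\mathbb{R}^d$.
Suppose that $\delta\in(0,1]$ and $s,D\geq1$ satisfy the following:
\begin{itemize}
\item[(i)]
For every $p\in P$, the set $S_p$ has standard Gaussian measure at most $\delta$, and $S_{tp}=S_p$ for all $t>0$.
\item[(ii)]
For every $z\in\mathbb{R}^d$, there are $s$ polynomials on $W$ of degree at most $D$ whose signs at $p\in P$ determine whether $z\in S_p$.
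\end{itemize}
Then for integers $k<r\leq n$, Gaussian templates $z_1,\ldots,z_n$ satisfy
\[
\mathbb{P}\big\{\exists p\in P:\ |\{i:z_i\in S_p\}|\geq r\big\}
\leq(96e)^n(Ds)^k\,\delta^{r-k}.
\]
\end{lemma}

\begin{proof}
Put $N:=\lceil n/\delta\rceil$, so that $n\leq\delta N\leq2n$.
We first count the index sets $T_p:=\{j\leq N:z_j\in S_p\}$ that arise from fixed points $z_1,\ldots,z_N$.
Choose one $p$ for each such set, and choose a linear functional on $W$ that vanishes at none of these finitely many $p$.
After positive scaling, each chosen $p$ lies on one of the two $k$-dimensional affine spaces where the functional equals $\pm1$.
By (ii) and Proposition~\ref{prop.warren}, the number of index sets is at most
\[
2(8eDsN/k)^k
\leq2(16Ds/\delta)^k(en/k)^k
\leq2(16Ds/\delta)^ke^n=:\Pi.
\]
The bound $\Pi$ also holds when $k=0$, since there are then at most two index sets.

Next, extend the templates to $N$ independent standard Gaussian vectors.
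Let $E$ be the event in the lemma, and let $E'$ be the event that some $p$ satisfies both
\[
|T_p\cap\{1,\ldots,n\}|\geq r
\qquad\text{and}\qquad
|T_p|\leq3\delta N.
\]
Both events are semialgebraic, and hence measurable.
Condition on $(z_1,\ldots,z_n)\in E$ and fix a witness $p$.
By Markov's inequality, with probability at least $1/2$, at most $2\delta N$ of the remaining points lie in $S_p$, in which case $|T_p|\leq n+2\delta N\leq3\delta N$.
Thus $\mathbb{P}(E)\leq2\,\mathbb{P}(E')$.

Relabeling the $N$ points by a uniformly random permutation does not change $\mathbb{P}(E')$.
Condition on the points before relabeling.
A fixed set of at most $3\delta N$ of them receives $r$ prescribed labels with probability at most $(3\delta)^r$.
A union bound over the index sets and over the $r$-subsets of $\{1,\ldots,n\}$ gives
\[
\mathbb{P}(E)
\leq2\,\Pi\tbinom{n}{r}(3\delta)^r
\leq4\cdot16^k(6e)^n(Ds)^k\delta^{r-k}.
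\]
Since $k<n$, we have $4\cdot16^k\leq16^n$, and the result follows.
\end{proof}

\section{Generic stability}
\label{sec.generic}

In this section, we determine how many generic templates guarantee a bilipschitz bank.
Let $F$ be the subspace of vectors fixed by $G$, and put
\[
c:=d-\max_{x\in\mathbb{R}^d}\dim[x],
\qquad
c_0:=\dim F.
\]
The number $c$ is known as the \textbf{cohomogeneity} of $G$.
It equals $d$ when $G$ is finite.

\begin{theorem}
\label{thm.generic}
Suppose $G\leq\operatorname{O}(d)$ is compact and $n\geq2c-c_0$.
\begin{itemize}
\item[(a)]
For generic $z_1,\ldots,z_n\in\mathbb{R}^d$, the max filter bank is bilipschitz.
\item[(b)]
There exists $C=C(G,n)$ such that for Gaussian templates and every $\epsilon>0$, the optimal lower Lipschitz bound satisfies
\[
\mathbb{P}\{\alpha<\epsilon\}\leq C\epsilon^{\,n-(2c-c_0)+1}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We start with (b), for which we need an economical parameterization of the functions $f_{x,y}$.
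Let $\mathfrak{g}$ be the Lie algebra of $G$, take $q$ whose orbit has maximal dimension, and put $U:=(\mathfrak{g}q)^\perp$.
Then $\dim U=c$.
Every orbit meets $U$: if $x$ maximizes $\langle\cdot,q\rangle$ over its orbit, then $\langle x,Aq\rangle=-\langle Ax,q\rangle=0$ for all $A\in\mathfrak{g}$.
In particular, $F\subseteq U$.
Furthermore, $f_{x-v,y-v}=f_{x,y}$ for every $v\in F$.
Taking $v$ to be the projection of $y$ onto $F$, we see that every $f_{x,y}$ arises from a pair in
\[
W:=U\times(U\cap F^\perp),
\qquad
\dim W=2c-c_0.
\]

Put $P:=\{(x,y)\in W:[x]\neq[y]\}$ and $S_{(x,y)}:=\{z:|f_{x,y}(z)|\leq\epsilon\}$.
By enlarging $C$, we may assume $\delta:=2L\epsilon\leq1$.
Then hypothesis (i) of Lemma~\ref{lem.all} follows from Lemma~\ref{lem.one}.
The condition $|f_{x,y}(z)|\leq\epsilon$ is semialgebraic in $(x,y,z,\epsilon)$, so it is a Boolean combination of sign conditions on finitely many polynomials in these variables.
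This gives (ii) with $s$ and $D$ independent of $\epsilon$.
If $\alpha<\epsilon$, then some $S_{(x,y)}$ contains all $n$ templates.
Thus, (b) follows from Lemma~\ref{lem.all} with $k=2c-c_0-1$ and $r=n$.

For (a), the set of templates with $\alpha=0$ is semialgebraic by Tarski--Seidenberg, and it has measure zero by (b).
It therefore has dimension less than $nd$, and so it lies in the zero set of a nonzero polynomial.
Finally, $\beta<\infty$ since the $i$th max filter is $\|z_i\|$-Lipschitz.
\end{proof}

For real phase retrieval, where $G=\{\pm\operatorname{id}\}$, one can save a template: $2d-1$ suffice by Theorem~31 in~\cite{MQ}.
This saving is already impossible for a group of order four.

\begin{theorem}
\label{thm.threshold}
For all $c_0\geq0$ and $d\geq c_0+3$, there is a group $G\leq\operatorname{O}(d)$ of order $4$ with $\dim F=c_0$ for which a nonempty open set of $(2d-c_0-1)$-tuples of templates give noninjective max filter banks.
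\end{theorem}

\begin{proof}
Write $\mathbb{R}^d=\mathbb{R}\times\mathbb{R}\times\mathbb{R}^{d-c_0-2}\times\mathbb{R}^{c_0}$, and take $G:=\{\operatorname{id},g_1,g_2,g_3\}$, where $g_1$, $g_2$ and $g_3$ act on the four factors by the signs
\[
(+,-,-,+),\qquad(-,+,-,+),\qquad(-,-,+,+).
\]
Then $F$ is the last factor.
Listing only the first three coordinates (the others are zero), put
\[
x:=(1,1,1),\quad y:=-2x,\quad w_1:=(2,3,3),\quad w_2:=(3,2,3),\quad w_3:=(3,3,2).
\]
The inner products of $w_1$ with $x,g_1x,g_2x,g_3x$ are $8,-4,-2,-2$, and those with $y,g_1y,g_2y,g_3y$ are $-16,8,4,4$.
The computation for $w_2$ and $w_3$ is symmetric.
Hence, $w_j$ has a neighborhood $U_j$ in the hyperplane $(x-g_jy)^\perp$ such that for all $z\in U_j$,
\begin{equation}
\label{eq.strict}
\langle z,x\rangle>\langle z,gx\rangle\quad(g\neq\operatorname{id}),
\qquad
\langle z,g_jy\rangle>\langle z,gy\rangle\quad(g\neq g_j).
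\end{equation}

Consider the linear functionals $\ell_{j,z}(u,v):=\langle z,u-g_jv\rangle$ on $\mathbb{R}^{2d}$ with $z\in U_j$.
A pair $(u,v)$ lies in their common kernel exactly when there are scalars $b_j$ with $u-g_jv=b_j(x-g_jy)$ for $j=1,2,3$.
In the first three coordinates, this reads
\[
u_j-v_j=3b_j,
\qquad
u_i+v_i=-b_j\quad(i\neq j).
\]
It follows that the $b_j$ have a common value $b$, and that $u_i=b$ and $v_i=-2b$ for $i\leq3$.
In the other coordinates of the third factor, $j=1$ and $j=3$ give $u_i+v_i=u_i-v_i=0$.
In the last factor, we get $u_i=v_i$.
The common kernel is therefore $\mathbb{R}(x,y)+\{(v,v):v\in F\}$, which has dimension $c_0+1$.
So we may select $n:=2d-c_0-1$ linearly independent functionals $\ell_{j_i,z_i}$.

Now take any $z_1',\ldots,z_n'\in\mathbb{R}^d$ close to $z_1,\ldots,z_n$.
The functionals $\ell_{j_i,z_i'}$ remain independent, so their common kernel varies continuously and contains a pair $(x',y')$ close to $(x,y)$.
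The strict inequalities~\eqref{eq.strict} persist, and so
\[
\llangle[z_i'],[x']\rrangle
=\langle z_i',x'\rangle
=\langle z_i',g_{j_i}y'\rangle
=\llangle[z_i'],[y']\rrangle
\]
for every $i$.
Yet $[x']\neq[y']$, since $\|x'\|<\|y'\|$.
\end{proof}

\section{Injectivity without stability}
\label{sec.counter}

In this section, we show that the genericity in Theorem~\ref{thm.generic} cannot be replaced with injectivity.
We use the action that Section~4 of~\cite{Qaddura} singles out as the first case to examine.

\begin{theorem}
\label{thm.counter}
Let the unit complex numbers act on $\mathbb{C}^2\times\mathbb{R}\cong\mathbb{R}^5$ by $\omega\cdot(x,t):=(\omega x,t)$.
The max filter bank with templates
\[
(1,0,0),\quad(1,-\mathrm{i},0),\quad(1,\mathrm{i},0),\quad(0,1,-1),\quad(1,1,-1)
\]
is injective but not bilipschitz.
\end{theorem}

\begin{proof}
For this action, $\llangle[(a,s)],[(x,t)]\rrangle=|a^*x|+st$, and so
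\[
\Phi([(x,t)])=\big(\,|x_1|,\ |x_1+\mathrm{i}x_2|,\ |x_1-\mathrm{i}x_2|,\ |x_2|-t,\ |x_1+x_2|-t\,\big).
\]
Since $|x_1\pm\mathrm{i}x_2|^2=|x_1|^2+|x_2|^2\mp2\operatorname{Im}(\overline{x_1}x_2)$, the first three entries determine $|x_1|$, $|x_2|$ and $\operatorname{Im}(\overline{x_1}x_2)$.
The fourth entry then determines $t$, after which the fifth determines $|x_1+x_2|$ and hence $\operatorname{Re}(\overline{x_1}x_2)$.
We have recovered $xx^*$ and $t$, which determine the orbit.

For $\tau\geq0$, put $p_\tau:=(1,\tau,\tau)$.
Then $d([p_\tau],[p_0])=\sqrt{2}\,\tau$, whereas
\[
\Phi([p_\tau])=\big(1,\sqrt{1+\tau^2},\sqrt{1+\tau^2},0,1\big).
\]
Thus $\|\Phi([p_\tau])-\Phi([p_0])\|\leq\tau^2/\sqrt{2}$, and letting $\tau\to0$ gives $\alpha=0$.
\end{proof}

\section{Distortion}
\label{sec.distortion}

\textbf{In this section, $G$ is finite of order $m$.}
We bound the distortion of Gaussian banks from above, give a matching example, and then locate the source of the logarithmic factor.
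We will twice use the following estimate.

\begin{proposition}[Theorem~II.13 in~\cite{DS}]
\label{prop.norm}
A $d\times n$ matrix $Z$ of independent standard Gaussian entries satisfies
$\mathbb{P}\{\|Z\|_{2\to2}>\sqrt{d}+\sqrt{n}+t\}\leq e^{-t^2/2}$ for all $t\geq0$.
\end{proposition}

\subsection{Upper bound}

\begin{theorem}
\label{thm.upper}
Suppose $n\geq2d$, and put $\lambda:=n/(2d-1)>1$.
With probability at least $1-2e^{-n}$, the max filter bank with $n$ Gaussian templates satisfies
\[
\kappa(\Phi)\leq C^{\lambda/(\lambda-1)}\,m^{1+4/(\lambda-1)}\log^{1/2}(em),
\]
where $C$ is an absolute constant; $C=e^{19}$ is admissible.
\end{theorem}

For $n\geq4d$, the bound is at most $C^2m^{1+16d/n}\log^{1/2}(em)$.
In particular, $4d\log(em)$ templates already give distortion $O(m\log^{1/2}(em))$.

\begin{proof}
We bound $\beta$ as in~\cite{MQ}.
If $\|x-y\|=d([x],[y])$, then the inequality
\[
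\big|\llangle[z_i],[x]\rrangle-\llangle[z_i],[y]\rrangle\big|\leq\max_{g\in G}|\langle gz_i,x-y\rangle|
\]
shows that $\beta$ is at most the largest operator norm of the $m^n$ matrices with columns $g_1z_1,\ldots,g_nz_n$.
Each is a standard Gaussian matrix.
By Proposition~\ref{prop.norm} with $t=\sqrt{2n\log(em)}$ and a union bound,
\begin{equation}
\label{eq.beta}
\beta\leq4\sqrt{n\log(em)}
\end{equation}
with probability at least $1-e^{-n}$.

To bound $\alpha$, put
\[
k:=2d-1,
\qquad
r:=k+\Big\lceil\frac{n-k}{2}\Big\rceil,
\qquad
\delta:=e^{-16\lambda/(\lambda-1)}m^{-4/(\lambda-1)},
\qquad
\epsilon:=\frac{\delta}{2m}.
\]
We apply Lemma~\ref{lem.all} with $W:=\mathbb{R}^{2d}$ and
\[
P:=\{(x,y):\|x-y\|=d([x],[y])>0\},
\qquad
S_{(x,y)}:=\{z:|f_{x,y}(z)|\leq\epsilon\}.
\]
Every pair of distinct orbits has a representative in $P$, and hypothesis (i) holds by Lemma~\ref{lem.one}.
For (ii), observe that
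\[
\llangle[z],[x]\rrangle-\llangle[z],[y]\rrangle=\max_{g\in G}\min_{g'\in G}\langle z,gx-g'y\rangle.
\]
Whether this lies between $-\epsilon\|x-y\|$ and $\epsilon\|x-y\|$ is determined by the signs of
\[
\langle z,gx-g'y\rangle
\qquad\text{and}\qquad
\langle z,gx-g'y\rangle^2-\epsilon^2\|x-y\|^2
\qquad(g,g'\in G).
\]
So we may take $s=2m^2$ and $D=2$.
Since $\delta^{r-k}\leq\delta^{(n-k)/2}=e^{-8n}m^{-2k}$, the probability that some $S_{(x,y)}$ contains at least $r$ templates is at most
\[
(96e)^n(4m^2)^ke^{-8n}m^{-2k}
\leq(384e^{-7})^n
\leq e^{-n}.
\]
Off this event, every pair of distinct orbits has $|f_{x,y}(z_i)|>\epsilon$ for at least $n-r+1\geq(n-k)/2$ indices $i$.
Writing $\rho:=\lambda/(\lambda-1)=n/(n-k)$, we obtain $\alpha\geq\epsilon\sqrt{n/(2\rho)}$.
Together with~\eqref{eq.beta}, this gives
\[
\kappa(\Phi)\leq8\sqrt{2\rho}\,e^{16\rho}\,m^{1+4/(\lambda-1)}\log^{1/2}(em).
\]
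To finish, note that $8\sqrt{2\rho}\leq e^{3\rho}$ since $\rho\geq1$.
\end{proof}

\subsection{Matching lower bound}

For dihedral groups in the plane, every max filter bank has distortion at least a constant multiple of $m$ (Theorem~7(d) in~\cite{MP}).
The next result shows that for Gaussian templates, the two other factors in Theorem~\ref{thm.upper} are also needed.

\begin{theorem}
\label{thm.lower}
Put $d:=3m$, and let $G$ be the cyclic group of order $m$ whose generator acts on $\mathbb{R}^m\times\mathbb{C}^m\cong\mathbb{R}^d$ by a circular shift in the first factor and by the scalar $e^{2\pi\mathrm{i}/m}$ in the second.
Then the max filter bank with $n\geq d$ Gaussian templates satisfies
\[
\kappa(\Phi)\geq\tfrac{1}{20}\,m^{1+d/(6n)}\log^{1/2}m
\]
with probability tending to $1$ as $m\to\infty$, uniformly in $n$.
\end{theorem}

For these groups, distortion $O(m\log^{1/2}m)$ thus requires on the order of $d\log m$ Gaussian templates, matching Theorem~\ref{thm.upper}.
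The factor $m^{d/(6n)}$ comes from a point at which all templates have unusually well-aligned phases.
The following lemma, proved in Appendix~\ref{app.phases}, supplies this point.

\begin{lemma}
\label{lem.phases}
Suppose $n\geq3m$, put $\delta:=m^{-m/(2n)}$, and let $A$ be the set of nonzero complex numbers whose argument is at distance less than $\delta\pi/m$ from $\frac{2\pi}{m}\mathbb{Z}$.
Let $b_1,\ldots,b_n$ be independent standard Gaussian vectors in $\mathbb{C}^m\cong\mathbb{R}^{2m}$.
With probability tending to $1$ as $m\to\infty$, uniformly in $n$, there is a unit vector $x\in\mathbb{C}^m$ such that $b_i^*x\in A$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Write $z_i=(a_i,b_i)$.
Comparing the orbits of $(e_1,0)$ and $0$ gives
\[
\beta^2\geq\sum_{i=1}^n\Big(\max_{j}a_{ij}\Big)^2.
\]
Since $m\cdot\mathbb{P}\{a_{11}\geq\sqrt{\log m}\}\to\infty$, each maximum is below $\sqrt{\log m}$ with probability $o(1)$.
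By Markov's inequality, with probability $1-o(1)$, this happens for at most half of the indices, in which case $\beta\geq\sqrt{(n/2)\log m}$.

Next, take $x$ from Lemma~\ref{lem.phases}, and let $\phi_i$ be the signed offset of $\arg(b_i^*x)$ from the nearest multiple of $2\pi/m$, so that $|\phi_i|<\delta\pi/m$.
For all sufficiently small $t$, we have
\[
\llangle[z_i],[(0,e^{\mathrm{i}t}x)]\rrangle=|b_i^*x|\cos(\phi_i+t),
\qquad
d([(0,x)],[(0,e^{\mathrm{i}t}x)])=|1-e^{\mathrm{i}t}|.
\]
Let $B$ be the real $2m\times n$ matrix with columns $b_i$.
Letting $t\to0$, we obtain
\[
\alpha^2
\leq\sum_{i=1}^n|b_i^*x|^2\sin^2\phi_i
\leq\Big(\frac{\delta\pi}{m}\Big)^2\sum_{i=1}^n\big(\langle b_i,x\rangle^2+\langle b_i,\mathrm{i}x\rangle^2\big)
\leq2\Big(\frac{\delta\pi}{m}\Big)^2\|B\|_{2\to2}^2.
\]
By Proposition~\ref{prop.norm}, $\|B\|_{2\to2}\leq3\sqrt{n}$ with probability at least $1-e^{-n/2}$.
Altogether, $\kappa(\Phi)\geq m\sqrt{\log m}/(6\pi\delta)$ with probability $1-o(1)$, and $\delta=m^{-d/(6n)}$.
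\end{proof}

\subsection{Centering}

Cahill, Iverson, Mixon and Willey~\cite{CIMW} showed that composing a max filter bank with a linear map can reduce its distortion.
For the infinite Gaussian bank, subtracting the mean is enough to remove the logarithm.
Let $\gamma$ denote standard Gaussian measure on $\mathbb{R}^d$, and recall that $h_x=\llangle[\cdot],[x]\rrangle$.

\begin{theorem}
\label{thm.center}
The map $\Psi\colon\mathbb{R}^d/G\to L^2(\gamma)$ defined by $\Psi([x]):=h_x-\int h_x\,d\gamma$ satisfies
\[
\frac{1}{3m}\cdot d([x],[y])\leq\|\Psi([x])-\Psi([y])\|\leq d([x],[y]).
\]
\end{theorem}

In particular, $\mathbb{R}^d/G$ embeds into Hilbert space with distortion at most $3m$.
The corresponding bound from~\cite{MQ} is $4e^{3/2}m^{5/2}\log^{1/2}(em)$; see~\cite{Anderson}.

\begin{proof}
The middle quantity is the standard deviation of $h_x(z)-h_y(z)$ for $z\sim\gamma$.
By Lemma~\ref{lem.one}, $f_{x,y}(z)$ has a density bounded by $L=\sqrt{2/\pi}\cdot m$.
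Its variance is then at least that of a uniform variable on an interval of length $1/L$, namely $1/(12L^2)\geq1/(9m^2)$.
This gives the lower bound.

For the upper bound, it suffices by invariance to bound the standard deviation by $\|x-y\|$.
The points with nontrivial stabilizer form a finite union of proper subspaces, so by continuity, we may assume $x$ is not among them.
Then $x_t:=x+t(y-x)$ has trivial stabilizer for all but finitely many $t$.
For such $t$, the translates of the open convex cone
\[
K_t:=\{v:\langle v,x_t\rangle>\langle gv,x_t\rangle\text{ for all }g\in G\setminus\{\operatorname{id}\}\}
\]
partition $\mathbb{R}^d$ up to a null set.
Hence, $[z]$ almost surely has a unique member $v_t(z)$ in $K_t$, and $v_t(z)$ has the law of $\gamma$ conditioned on $K_t$.
Differentiating $h_{x_t}(z)$ in $t$ gives
\[
h_y(z)-h_x(z)=\int_0^1\langle v_t(z),y-x\rangle\,dt
\]
almost surely.
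By the Brascamp--Lieb inequality~\cite{BL}, a standard Gaussian vector conditioned on an open convex set has variance at most $1$ in every unit direction.
The integrand therefore has standard deviation at most $\|x-y\|$, and Minkowski's integral inequality completes the proof.
\end{proof}

\section{Discussion}

Theorems~\ref{thm.generic}, \ref{thm.threshold} and~\ref{thm.counter} settle the general relationship between injectivity and stability of max filter banks.
Generic banks are stable from $2c-c_0$ templates onward, fewer templates can fail on an open set, and special banks can be injective yet unstable.
We have not determined the generic threshold for each individual group, which remains open even for complex phase retrieval.

For finite groups, Theorems~\ref{thm.upper} and~\ref{thm.lower} identify the worst-case Gaussian distortion up to constant factors once $n$ is at least of order $d\log m$.
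With fewer templates, they leave open the best coefficient of $d/n$ in the exponent.
They also leave a gap for templates that are tailored to the group: over groups of even order $m$, the worst-case distortion of the best bank is at least of order $m$ by~\cite{MP}, and at most of order $m\sqrt{\log m}$ by Theorem~\ref{thm.upper}.
Can the bound $O(m)$ in Theorem~\ref{thm.center} always be achieved without centering?

For infinite groups, the constant in Theorem~\ref{thm.generic}(b) depends on the crossing number $\nu$ from Lemma~\ref{lem.one} and on the complexity of a semialgebraic description of max filtering.
Good estimates of these quantities would give explicit distortion bounds, for instance for the circle actions that~\cite{Qaddura} considers in connection with cryo-EM.

\appendix

\section{Proof of Lemma~\ref{lem.phases}}
\label{app.phases}

We use the second moment method.
For a unit vector $x\in\mathbb{C}^m$, let $E_x$ be the event that $b_i^*x\in A$ for all $i$, and let $X$ be the normalized surface measure of the set of $x$ for which $E_x$ occurs.
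Each $b_i^*x$ is a standard Gaussian vector in $\mathbb{C}\cong\mathbb{R}^2$, and $A$ has Gaussian measure $\delta$.
Thus $\mathbb{E}X=\delta^n=m^{-m/2}$.
Since $\mathbb{P}\{X>0\}\geq(\mathbb{E}X)^2/\mathbb{E}X^2$, it suffices to show that $\mathbb{E}X^2\leq(1+o(1))\delta^{2n}$.

\medskip
\noindent\textbf{Step 1: Correlations.}
Put $H:=\mathbf{1}_A-\delta$.
This function depends only on the argument, has period $2\pi/m$, and has mean zero.
Its angular frequencies are therefore nonzero multiples of $m$, and so it is orthogonal to $\zeta^a\overline{\zeta}^b$ in Gaussian $L^2(\mathbb{C})$ whenever $a+b<m$.
That is, $H$ has no Hermite components of degree less than $m$.

Fix unit vectors $x$ and $x'$, and write $x^*x'=\rho e^{\mathrm{i}\psi}$ with $\rho\in[0,1]$.
With $\xi:=b_1^*x$, we have $b_1^*x'=e^{\mathrm{i}\psi}(\rho\xi+\sqrt{1-\rho^2}\,\eta)$ for an independent copy $\eta$ of $\xi$.
The Gaussian noise operator with correlation $\rho$ multiplies Hermite components of degree $j$ by $\rho^j$ (see Chapter~11 in~\cite{ODonnell}).
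By Cauchy--Schwarz,
\[
\mathbb{E}\big[H(b_1^*x)H(b_1^*x')\big]\leq\rho^m\,\mathbb{E}H(\xi)^2=\rho^m\delta(1-\delta).
\]
Since the $b_i$ are independent, it follows that
\begin{equation}
\label{eq.pair}
\frac{\mathbb{P}(E_x\cap E_{x'})}{\delta^{2n}}\leq\big(1+(\delta^{-1}-1)\rho^m\big)^n.
\end{equation}

\medskip
\noindent\textbf{Step 2: Averaging over pairs.}
The right-hand side of~\eqref{eq.pair} never exceeds $\delta^{-n}=m^{m/2}$.
When $\rho^m\leq m^{-3}$, it is at most $e^{1/m}$, because
\[
n(\delta^{-1}-1)\leq\delta^{-1}n\log(\delta^{-1})\leq\tfrac12m^{7/6}\log m\leq m^2.
\]
For independent uniformly random unit vectors $x,x'\in\mathbb{C}^m$, we have $\mathbb{P}\{\rho^2>t\}=(1-t)^{m-1}$ for $t\in[0,1]$, and so
\[
\mathbb{P}\{\rho^m>m^{-3}\}=(1-m^{-6/m})^{m-1}\leq\Big(\frac{6\log m}{m}\Big)^{m-1}.
\]
Averaging~\eqref{eq.pair} over $x$ and $x'$ now gives
\[
\frac{\mathbb{E}X^2}{\delta^{2n}}\leq e^{1/m}+m^{m/2}\Big(\frac{6\log m}{m}\Big)^{m-1}.
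\]
The right-hand side does not depend on $n$, and it tends to $1$ as $m\to\infty$.
\qed

\end{document}
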